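\documentclass[aps,pre,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Frozen solutions of the $T\to0$ cavity equation for the random $K$-satisfiability problem\\ and the discontinuity at zero Parisi parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature one-step replica-symmetry-broken cavity equation of random $K$-SAT depends on a parameter $r\in[0,1]$, which weights solution clusters by their size. Simulations for $K=3$ found that its frozen solution continues survey propagation (SP) smoothly to $r>0$ at constraint density $\alpha=4.2$, but jumps at $r=0$ when $\alpha=4.0$. We prove that, for every $K\ge3$, $\alpha$ and $r$, every frozen solution obeys an explicit inequality $\lambda_r\le1$, where $\lambda_0$ is the bug-proliferation parameter of SP. An SP fixed point with $\lambda_0>1$ admits no finite soft fields, and no sequence of solutions converges to it as $r\to0$. Given the published numerical values of $\lambda_0$, the jump is therefore unavoidable in random $3$-SAT for $3.93<\alpha<4.15$. For large $K$ the criterion is sharp and no numerical input is needed. With $K\alpha/2^K=\log K+\log\log K+\gamma$, frozen solutions require $\gamma\ge2^{r-1}-o(1)$ and exist at all small $r$ when $\gamma>1/2$, whereas SP fixed points already exist for $\gamma>1-\log2$.
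\end{abstract}

\maketitle

\section{Introduction}

The one-step replica-symmetry-broken (1RSB) cavity method describes the solutions of a random $K$-SAT formula as a collection of clusters. Counting the clusters that contain frozen variables leads to the survey propagation (SP) equation and to a prediction for the satisfiability threshold \cite{MPZ,MMZ}. This prediction was proved for large $K$ by Ding, Sly, and Sun \cite{DSS}, and recently for every $K\ge3$ by Achlioptas and Vorobyev \cite{AV}. The M\'ezard-Parisi formula for the free energy \cite{Pan} and the condensation threshold at large $K$ \cite{HLY} are now theorems as well.

Less is known about the sizes of the clusters. To study them one gives a cluster the weight $(\text{size})^r$, and solves a cavity equation that contains soft fields in addition to the hard fields of SP \cite{MPR,KMRSZ,ZK,MRS}. Zhou \cite{Zhou} solved this equation for $K=3$ by population dynamics. Starting from mostly frozen fields, he found that the complexity $\Sigma(r)$ and the entropy density $s(r)$ vary smoothly with $r$ at $\alpha=4.2$ and $4.2667$. At $\alpha=4.0$, however, $\Sigma$ drops from $0.0217$ at $r=0$ to nearly zero at small positive $r$, while $s$ rises from $0.069$ to about $0.125$. A similar jump occurs in graph coloring \cite{ZK}. Zhou suggested a connection with the instability of SP toward further symmetry breaking and left the matter open.

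That instability, called bug proliferation, was analyzed by Montanari, Parisi, and Ricci-Tersenghi \cite{MPRT} and by Mertens, M\'ezard, and Zecchina \cite{MMZ}. For $K=3$ it occurs below $\alpha\approx4.15$. The work closest to ours is Ref.~\cite{MPRT}, which also relates it, by a perturbative argument, to the growth of noninteger cavity fields as $T\to0$. These analyses ask whether a given solution is stable. We show that, once entropy is included, the same quantity governs whether a solution exists at all.

Our results are the following.
\begin{enumerate}
\item[(i)] For every $K\ge3$, $\alpha$ and $r\in[0,1]$, every solution with hard fields satisfies $\lambda_r\le1$ (Theorem~\ref{t1}). The parameter $\lambda_r$ extends the bug-proliferation parameter to $r>0$.
\item[(ii)] An SP fixed point with $\lambda_0>1$ cannot be completed by soft fields at $r=0$. Nor can it be approached as $r\to0$, even by solutions whose fields are very large but finite (Theorem~\ref{t2}).
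\item[(iii)] The completion at $r=0$ exists if the pure-literal rule empties the residual formula (Theorem~\ref{t3}).
\item[(iv)] For large $K$ we locate the onset of frozen solutions at small $r$, including the constant term. It lies strictly above the onset of SP (Theorem~\ref{t4}).
\end{enumerate}
These are theorems about the cavity equation, and they make no claim about finite formulas. The only numerical input is the published range of $\alpha$ in which $\lambda_0>1$ for $K=3$. It enters only the application that follows Theorem~\ref{t2}.

Section~\ref{sec:method} sets up the equation and defines $\lambda_r$. Section~\ref{sec:results} states and proves the theorems, and Sec.~\ref{sec:concl} discusses what remains open.

\section{Method}
\label{sec:method}

\subsection{The cavity equation at fixed $r$}

Fix $K\ge3$, $\alpha>0$ and $r\in[0,1]$, and put $c=K\alpha/2$. On an edge from a variable to a clause, let $p$ be the cavity probability, within one cluster, that the literal is false. The field $h=\log[p/(1-p)]\in[-\infty,\infty]$ is {\em hard} if it is infinite and {\em soft} otherwise. A {\em survey} $P$ is a probability distribution of $h$, and the order parameter $\mathcal P$ is a probability distribution of surveys.

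To update $\mathcal P$, draw two independent lists $\cU$ and $\cS$ of clauses, each of Poisson length with mean $c$. They contain the variable with, respectively, the opposite sign and the same sign as the receiving clause. Each clause $b$ has $K-1$ inputs, whose surveys are drawn independently from $\mathcal P$. Given the input fields, set
\begin{equation}
\chi_b=\prod_{j=1}^{K-1}p_j,\quad u_b=-\log(1-\chi_b),\quad U=\sum_{b\in\cU}u_b,\quad V=\sum_{b\in\cS}u_b,\quad Z=e^{-U}+e^{-V}.
\end{equation}
The new survey is
\begin{equation}
\label{cav}
P(\,\cdot\,)=\frac{\av{Z^r\,1\{U-V\in\cdot\,\}}}{\cZ},\qquad \cZ=\av{Z^r}.
\end{equation}
Brackets average over independent fields drawn from the given surveys. The symbol $\E$ and overlines average over lists and surveys. We use the convention $0^0=0$, so contradictions are discarded also at $r=0$.

A {\em solution} is a law $\mathcal P$ that is reproduced by Eq.~(\ref{cav}) and has $P(+\infty)<1$ almost surely. The latter condition says that the update is well defined. Exchanging $\cU$ and $\cS$ shows that a solution is invariant under $h\to-h$, so the random signs of the literals need not be written. Equation~(\ref{cav}) is the equation simulated in Ref.~\cite{Zhou}.

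\subsection{Hard fields and survey propagation}

For a survey $P$ write
\begin{equation}
x=P(+\infty),\quad x'=P(-\infty),\quad f=1-x-x',\quad q=\int(1-p)^r\,dP,\quad g=\int_{\mathbb R}p^r\,dP .
\end{equation}
The last integral runs over soft fields only. A solution is {\em frozen} if $\bar x>0$. For a clause let $\eta_b=\prod_jx_j$ and $z_b=1-\av{(1-\chi_b)^r}$, and define
\begin{equation}
A=\prod_{\cS}(1-\eta_b),\quad B=\prod_{\cU}(1-\eta_b),\quad \tA=\prod_{\cS}(1-z_b),\quad \tB=\prod_{\cU}(1-z_b).
\end{equation}
Since $Zp=e^{-V}$ and $Z(1-p)=e^{-U}$, the new survey has
\begin{equation}
\label{parts}
x=\frac{(1-B)\tA}{\cZ},\qquad x'=\frac{(1-A)\tB}{\cZ},\qquad q=\frac{\tB}{\cZ},\qquad g=\frac{B\tA}{\cZ}.
\end{equation}
Separating the cases $U=\infty$ and $U<\infty$, and using subadditivity of the $r$th power, gives
\begin{equation}
\label{Zbounds}
\max\{\tA,\ \tB+(1-B)\tA\}\le\cZ\le\tA+\tB .
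\end{equation}
Reflection symmetry and $1\le p^r+(1-p)^r\le2^{1-r}$ give
\begin{equation}
\label{fg}
\bar f=1-2\bar x,\qquad 2^r\bar g\le\bar f\le2\bar g .
\end{equation}

At $r=0$ we have $\tA=A$, $\tB=B$ and $\cZ=A+B-AB$. Then Eq.~(\ref{parts}) is a closed recursion for $(x,x')$, the SP equation. An {\em SP fixed point} will mean an invariant law $\mu$ of $(x,x')$ with $x<1$ almost surely and $\bar x>0$. The hard part of a frozen solution at $r=0$ is an SP fixed point.

For existence proofs we regard $\pm\infty$ as isolated points added to $\mathbb R$, and use the weak topology on surveys and on their laws. The new survey depends continuously on $r$ and on the input surveys wherever $\cZ>0$. The update is therefore continuous on laws with $x<1$ almost surely.

\subsection{The chain parameter $\lambda_r$}
\label{sec:chain}

Consider variables $1,\ldots,n$ and clauses $a_0,\ldots,a_n$, where variable $i$ occurs with opposite signs in $a_{i-1}$ and $a_i$. The last clause only receives the message of variable $n$. Variable $i$ has its own side lists, which produce sums $U_i,V_i$, a field $\xi_i=U_i-V_i$, and a survey with law $\mathcal P$. Let $p_i$ be the probability corresponding to $\xi_i$, oriented toward $a_i$. Each clause $a_i$ with $i<n$ has $K-2$ further inputs, its {\em partners}, with independent surveys of law $\mathcal P$. Let $\rho_i$ be the product of their $p$ values.

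Without $a_0$, the partition function of the chain is
\begin{equation}
\label{Y}
Y_n=\sum_{\tau\in\{0,1\}^n}\ \prod_{i=1}^np_i^{\tau_i}(1-p_i)^{1-\tau_i}\prod_{i=1}^{n-1}\bigl[1-\rho_i\tau_i(1-\tau_{i+1})\bigr].
\end{equation}
(Here the factor $p_i^{\tau_i}(1-p_i)^{1-\tau_i}$ simply denotes $p_i$ or $1-p_i$.) Including $a_0$, with a main input $p_0$, inserts the factor $1-\chi_0(1-\tau_1)$, where $\chi_0=p_0\rho_0$. Call the result $\tilde Y_n$. Then
\begin{equation}
\label{Ybounds}
\max\{p_1\cdots p_n,\ (1-\chi_0)Y_n\}\le\tilde Y_n\le Y_n .
\end{equation}
We define
\begin{equation}
\label{Lambda}
\Lambda_n=[(K-1)c]^n\,\bar x^{K-2}\ \E\,\frac{\av{(p_1\cdots p_n)^r\,1\{\text{all }\xi_i\text{ soft},\ \rho_1=\cdots=\rho_{n-1}=1\}}}{\av{Y_n^r}} .
\end{equation}
Deleting a middle clause can only increase Eq.~(\ref{Y}), so $\Lambda_{n+m}\ge\Lambda_n\Lambda_m$. Hence
\begin{equation}
\lambda_r=\lim_{n\to\infty}\Lambda_n^{1/n}=\sup_n\Lambda_n^{1/n},\qquad \Lambda_1=(K-1)c\,\bar x^{K-2}\bar g .
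\end{equation}
A clause whose partners are all frozen to false acts as an implication between two unfrozen variables. Thus $\lambda_r$ is a weighted branching number of implications.

At $r=0$, $\Lambda_n$ depends only on the law of $(x,x')$, so $\lambda_0(\mu)$ is defined for every SP fixed point. We now check that it is the parameter of Refs.~\cite{MPRT,MMZ}. A bug, which is a change of one warning, passes from $a_{i-1}$ to $a_i$ when the partners of $a_{i-1}$ are frozen to false and no side clause of $i$ sends a warning. The mean weight of bugs after $n$ steps is
\begin{equation}
\label{bug}
\Gamma_n=[(K-1)c]^n\,\E\prod_{i=1}^n\frac{\av{1\{\rho_{i-1}=1\}}\,A_iB_i}{\cZ_i}.
\end{equation}
Here $A_i,B_i$ refer to the side lists, and the normalization $\cZ_i$ includes $a_{i-1}$. SP is unstable when $\Gamma_n$ grows exponentially.

The product of the $\cZ_i$ equals $\av{\tilde Y_n^0}$ times the normalizations of the side lists. Equation~(\ref{Ybounds}) therefore gives
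\begin{equation}
\Lambda_n\le\Gamma_n\le\Lambda_n\,\bar x^{2-K}\,\E(1-\eta)^{-1}.
\end{equation}
To see that the last factor is finite, put $G=-\log(1-x)$. Since $x\le1-B$, $G$ is at most a Poisson sum of terms, each bounded by the smaller of two independent copies of $G$. So $\psi(t)=\E e^{\sigma\min(G,t)}$ obeys, for all $\sigma,v_0>0$,
\[
\log\psi(t)\le c\int_0^t\sigma e^{\sigma v}\Pr(G>v)^2\,dv\le c(e^{\sigma v_0}-1)+c\Pr(G>v_0)\,[\psi(t)-1].
\]
Choose $v_0$, and then $\sigma$, so that $c\Pr(G>v_0)$ and $c(e^{\sigma v_0}-1)$ are at most $1/4$. The continuous function $\psi$ starts at $1$ and can never equal $2$, so $\E e^{\sigma G}<\infty$. By the first inequality, finiteness at $\sigma$ implies finiteness at every exponent below $2\sigma$. Hence $\E(1-\eta)^{-1}\le\E e^G<\infty$, and $\Gamma_n^{1/n}\to\lambda_0$.

\section{Results}
\label{sec:results}

\subsection{A necessary condition at general $r$}

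\begin{theorem}
\label{t1}
Every frozen solution has $\lambda_r\le1$. In particular, $(K-1)c\,\bar x^{K-2}\bar g\le1$.
\end{theorem}

For $K=3$ the explicit inequality reads $3\alpha\bar x\bar g\le1$. The proof shows that chains of implications multiply the probability of a large soft field. Mechanisms of this kind are familiar from recursive distributional equations \cite{AB}. The difficulty here is that side fields can shrink the large field as it travels. Reversal of the chain shows that this happens with at most half of the weight.

We need a version of $\Lambda_n$ with cutoffs $M$ and $H\le\infty$. Define $\Lambda_n(M,H)$ by Eq.~(\ref{Lambda}) with three changes:
\begin{itemize}
\item ``$\xi_i$ soft'' becomes $U_i,V_i\le M$, where the pair $(U_i,V_i)$ has the reweighted law of Eq.~(\ref{cav});
\item ``$\rho_i=1$'' becomes the condition that all partner fields of $a_i$ are at least $H$;
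\item $\bar x$ becomes $\E P([H,\infty])$.
\end{itemize}

\begin{lemma}
\label{amp}
Take any solution, frozen or not. Let $M\ge\log(2K)$, $L=(n+2)M$ and $W(t)=\E P([L,t))$. If $L<t$ and $t+2nM\le H/3$, or if $t=H=\infty$, then
\begin{equation}
W(t+2nM)\ge\tfrac12\Lambda_n(M,H)\,W(t).
\end{equation}
\end{lemma}

\pf Iterate Eq.~(\ref{cav}) $n$ times. This gives a Poisson tree of depth $n$, with independent surveys of law $\mathcal P$ at depth $n$. The root survey also has law $\mathcal P$. It is the distribution of the root field when the boundary fields are reweighted by $\prod Z^r$, the product being over the internal variables.

A {\em line} is a path from a boundary variable $0$ through variables $1,\ldots,n$ to the root, which enters each variable through a clause of its list $\cU$. By the Mecke formula for Poisson processes, the mean of a sum over lines is $[(K-1)c]^n$ times the mean for one line with independent side lists and partner subtrees. This is the chain of Sec.~\ref{sec:chain}. Along it, $\prod Z$ factorizes into the weights of the side and partner subtrees, times $\tilde Y_n$.

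Let $h_i$ be the field that variable $i$ sends toward the root. Call a line {\em good} if $h_0\in[L,t)$, all its partner fields are at least $H$, all its $U_i,V_i$ are at most $M$, and $\sum_i\xi_i\ge0$.

Suppose a clause has main input $h\in[0,H/3)$ and partner fields at least $H$. Then
\[
\frac1{1+e^h}\le1-\chi\le\frac1{1+e^h}+(K-2)e^{-H}\le e^{-h},
\]
where the last step uses $2(K-2)e^{2h}\le e^H$. Thus $h\le u\le h+\log2$. Induction along a good line now gives
\[
2M\le h_0+\xi_1+\cdots+\xi_i\le h_i<t+2iM .
\]
In particular, the root field lies in $[L,t+2nM)$.

There is at most one good line. Indeed, $a_{i-1}$ is the only clause in the list $\cU$ of variable $i$ whose message exceeds $M$, and $i-1$ is its only input with field below $H$. We may therefore add the probabilities of the lines being good.

By Eq.~(\ref{Ybounds}), each probability can only decrease if we replace $\tilde Y_n^r$ by $(p_1\cdots p_n)^r$ in its numerator and by $Y_n^r$ in its denominator. After this replacement $h_0$ decouples and contributes $W(t)$. What remains is $\Lambda_n(M,H)$, restricted to $\sum\xi_i\ge0$.

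Finally, reverse the order of the chain and exchange the two side lists of every variable. This preserves the law of the chain and the cutoffs. It also preserves $Y_n$, by the substitution $\tau_i\to1-\tau_{n+1-i}$. It changes $\sum\xi_i$ into its negative and $\prod p_i$ into $\prod(1-p_i)=e^{-\sum\xi_i}\prod p_i$. As $r\ge0$, the part of $\Lambda_n(M,H)$ with $\sum\xi_i\le0$ is at most the part with $\sum\xi_i\ge0$. \eop

\noindent{\em Proof of Theorem~\ref{t1}.} A variable with empty lists has $h=0$. A clause with only such inputs sends $u_0=-\log(1-2^{1-K})>0$. With positive probability, $\cS$ is empty and $\cU$ consists of any prescribed number of these clauses. So $W(\infty)>0$ for every $L$.

The lemma with $t=H=\infty$ now gives $\Lambda_n(M,\infty)\le2$. Letting $M\to\infty$ yields $\Lambda_n\le2$ for all $n$, and hence $\lambda_r\le1$. \eop

\subsection{The discontinuity at $r=0$}

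At small $r$, a field affects the reweighting only when it is of order $1/r$ or larger. We say that solutions $\mathcal P_k$ with parameters $r_k\downarrow0$ {\em converge to the SP fixed point} $\mu$ if the survey of $r_kh$ converges in law to
\begin{equation}
x\,\delta_{+\infty}+x'\,\delta_{-\infty}+f\,\delta_0,\qquad(x,x')\sim\mu .
\end{equation}
Here $[-\infty,\infty]$ has its usual compact topology. This notion does not require the $\mathcal P_k$ to have any hard fields, and it allows their soft fields to diverge.

\begin{theorem}
\label{t2}
Let $\mu$ be an SP fixed point with $\lambda_0(\mu)>1$. Then
(a) no solution at $r=0$ has hard part $\mu$, and
(b) no sequence of solutions with $r_k\downarrow0$ converges to $\mu$.
\end{theorem}

\pf Part (a) is Theorem~\ref{t1}. For (b), suppose that such a sequence exists, and fix $n$ with $\Lambda_n(\mu)>4$. We drop the index $k$, and write $\Pr$ for the probability under $\E\av{\cdot}$.

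{\em Choice of scales.} By the assumed convergence there are $D\ge1$ and $H$, with $rD\to0$ and $rH\to\infty$, such that $\E P(D-1<|h|<H)\to0$. The pair $(P([H,\infty]),P([-\infty,-H]))$ then converges in law to $\mu$. With probability tending to one, a clause either has $u\le D$, or has all its inputs at least $H$ and hence $u\ge H-\log K$.

Choose $\delta\to0$ and integers $\ell\to\infty$ so slowly that, with $J=(n+2)\ell$,
\begin{equation}
\label{slow}
r\ell D\to0,\qquad \tfrac12e^{-2c}\,\frac{(c\delta)^J}{J!}>2^{-rH}.
\end{equation}
Let $M_1$ be the smallest $v\ge0$ with $\Pr(v<u\le D)\le\delta$. Since $\Pr(u=u_0)\ge e^{-2c(K-1)}$, we eventually have
\[
u_0\le M_1\le D,\qquad \Pr(M_1\le u\le D)\ge\delta .
\]
Put $M=\ell M_1$. Then $M\to\infty$ and $rM\to0$.

{\em The chain weight.} With probability tending to one, a list has at most $\ell$ clauses and no message in $(M_1,D]$. The event $U,V\le M$ thus coincides asymptotically with the event that no clause has all its inputs at least $H$.

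Next, $p^r$ tends to $1$ for $h\ge-D$ and to $0$ for $h\le-H$, and the corresponding statements hold for $(1-p)^r$ and $(1-\rho)^r$. The $r$th power of a sum of finitely many bounded nonnegative terms differs from the largest of their $r$th powers by $o(1)$. Hence $Z^r$ and $Y_n^r$ converge to the indicators of no contradiction that appear in SP. The limiting denominators are positive almost surely, and the ratio in Eq.~(\ref{Lambda}) is at most one. So $\Lambda_n(M,H)\to\Lambda_n(\mu)>4$.

{\em The contradiction.} Consider a variable with $\cS$ empty and with exactly $J$ clauses in $\cU$, all sending messages in $[M_1,D]$. Its field lies in $[L,JD]$, where $L=(n+2)M$. It has $Z\ge1$, while $\cZ\le2$. By Eq.~(\ref{slow}), $W(JD+1)>2^{-rH}$.

By Lemma~\ref{amp}, $W$ at least doubles whenever its argument increases by $2nM$, as long as the argument stays below $H/3$. Since $JD=o(H)$ and $rM\to0$, there is eventually room for more than $rH$ doublings. This gives $W>1$, which is impossible. \eop

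For $K=3$, population dynamics finds an SP fixed point for $\alpha\gtrsim3.93$, with $\lambda_0>1$ up to $\alpha\approx4.15$ \cite{MPRT,MMZ}. Accepting these numerical values, Theorem~\ref{t2} applies throughout $3.93<\alpha<4.15$. In particular, the order parameter must jump at $r=0$ when $\alpha=4.0$, however small the step in $r$ and however accurate the simulation.

Part (a) adds that the value $s(0)\approx0.069$ reported at this density \cite{Zhou} does not belong to any exact solution with that hard part. The complexity $\Sigma(0)$ remains well defined, because it involves only the hard fields. At $\alpha=4.2$ and $4.2667$, where no jump was seen, the same references give $\lambda_0<1$.

\subsection{Existence of soft fields at $r=0$}

Given an SP fixed point, attach to each survey a number $w$, initially equal to $f$. Update it along with $(x,x')$ by
\begin{equation}
\label{pure}
w=\frac{A(B-B^+)}{A+B-AB},\qquad B^+=\prod_{b\in\cU}\Bigl[1-\prod_j(x_j+w_j)\Bigr].
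\end{equation}
This recursion describes pure-literal elimination in the residual formula on the unfrozen variables. Its linearization at $w=0$ is the bug recursion (\ref{bug}). The sufficient condition below is thus a global version of the necessary condition in Theorem~\ref{t1}. Pure literals are used to bound cavity marginals in Ref.~\cite{Chat}, and to satisfy the residual formula in Ref.~\cite{AV}.

\begin{theorem}
\label{t3}
If $\bar w\to0$ under iteration of Eq.~(\ref{pure}), then some solution at $r=0$ has hard part $\mu$.
\end{theorem}

\pf Modify the update by clipping soft outputs to $[-R,R]$. The laws with hard part $\mu$ and soft fields in $[-R,R]$ form a compact convex set, which the modified update maps continuously into itself. The Schauder-Tychonoff theorem gives a fixed point $\mathcal P_R$, and this is reflection symmetric.

Expand $\mathcal P_R$ to depth $n$. Call a boundary variable {\em active} if $h>-\infty$. Call an internal variable active if $h>-\infty$ and some clause of its list $\cU$ has only active inputs. Variables with $h=+\infty$ are active. By induction, the probability that the root is soft and active is the $n$th iterate $w_n$.

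An inactive variable has $h\le N\log2$, where $N$ is the number of clauses below it. Indeed, either $h=-\infty$, or every clause of $\cU$ has an inactive input $j$ and sends $u\le\max(h_j,0)+\log2$. The bound follows by induction and is unaffected by clipping. If $N_n$ is the number of clauses in the tree, then
\[
\E P\bigl((t,\infty)\bigr)\le\bar w_n+\Pr(N_n\log2>t),
\]
uniformly in $R$. Letting $t\to\infty$ and then $n\to\infty$, and using symmetry, shows that the laws $\mathcal P_R$ are tight. By continuity, any limit point as $R\to\infty$ solves Eq.~(\ref{cav}). \eop

\subsection{The onset of frozen solutions at large $K$}

Write
\begin{equation}
\ha=\frac{K\alpha}{2^K}=\frac{c}{2^{K-1}}=\log K+\log\log K+\gamma .
\end{equation}
Formal expansions place the onset of SP at $\gamma=1-\log2$ and the onset of hard fields at $r=1$ at $\gamma=1$ \cite{MMZ,MRS,Sem}. The bug-proliferation threshold is expanded on the same scale in Ref.~\cite{MMZ}. The next theorem concerns the full equation (\ref{cav}), with its soft fields, and its first part covers all solutions.

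\begin{theorem}
\label{t4}
(a) For every $\epsilon>0$ and all $K\ge K_0(\epsilon)$, a frozen solution at any $r\in[0,1]$ requires $\gamma\ge2^{r-1}-\epsilon$. Moreover, if $\gamma<1/2-\epsilon$, every SP fixed point has $\lambda_0>1$.

(b) Fix $\gamma>1/2$ and let $K\ge K_0(\gamma)$. Frozen solutions exist for all $0\le r\le(1-e^{1/2-\gamma})^2/6$, and for all $r\in[0,1]$ if $\gamma>1$. They can be chosen so that every sequence of them with $r\downarrow0$ has a subsequence converging to an SP fixed point.

(c) Fix $\gamma>1-\log2$ and let $K\ge K_0(\gamma)$. Then an SP fixed point exists.
\end{theorem}

The bound $2^{r-1}$ is therefore sharp both as $r\to0$ and at $r=1$. In the window $1-\log2<\gamma<1/2$, SP has a fixed point, but Eq.~(\ref{cav}) has no frozen solution at any $r\in[0,1]$, and no solutions converge to SP as $r\to0$. For $\gamma>1/2$, SP is a limit of frozen solutions.

In the proofs we write $\omega=c\,\bar x^{K-1}=\ha(1-\bar f)^{K-1}$. All $o(1)$ terms refer to $K\to\infty$ and are uniform in $r$ and in the laws considered.

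\medskip
\noindent{\em Proof of (a).} We may assume $\gamma\le1$, so that $\ha\le2\log K$. We show that $\Lambda_1\le1$ implies $\gamma\ge2^{r-1}-o(1)$. At $r=0$ the argument uses only $(x,x')$, so it also proves the statement about SP.

{\em Step 1: the surveys are not all strongly biased.} Let $\Delta=\log(\tA/\tB)$. It is the difference of two independent Poisson sums with jumps $\phi=-\log(1-z)$. Since $z\le\av{\chi}$ and $\E\av p=1/2$, we have $c\,\E z\le\ha$. (For an SP fixed point, use $z=\eta$ and $\bar x\le1/2$.)

Equations (\ref{parts}) and (\ref{Zbounds}) give $q\ge1/(1+e^\Delta)$. Also, $1-z\ge q_j$ for every input $j$ of a clause. For $t\ge1$ we have $e^t-1\ge e^{t/2}$, so a jump larger than $t$ requires $\Delta>t/2$ at all $K-1$ inputs. By symmetry of $\Delta$,
\begin{equation}
\label{jumps}
\nu(t):=c\Pr(\phi>t)\le\ha\,\bigl[1-\Pr(|\Delta|\le t/2)\bigr]^{K-1}.
\end{equation}

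Let $t_*$ be the smallest $t\ge1$ with $\nu(t)\le1$. With probability at least $e^{-2}$, neither sum has a jump above $t_*$. Conditionally on this event the sums are independent and identically distributed. Their variance is at most $2t_*^2\ha$, because $\phi^2\le2t_*^2z$ for $\phi\le t_*$.

By Chebyshev's inequality, each sum lies with conditional probability at least $3/4$ in a fixed interval of length $8t_*\sqrt{\log K}$. Divide this interval into pieces of length at most $t_*/4$. The Cauchy-Schwarz inequality bounds from below the probability that both sums fall in the same piece, and gives
\begin{equation}
\Pr(|\Delta|\le t_*/4)\ge\kappa/\sqrt{\log K}
\end{equation}
with an absolute constant $\kappa>0$. If $t_*\ge2$, Eq.~(\ref{jumps}) would give $\nu(t_*/2)<1$ for large $K$, contradicting minimality. So $t_*<2$, and $\Pr(|\Delta|\le1/2)\ge\kappa/\sqrt{\log K}$.

{\em Step 2: a lower bound on $\bar g$.} Let $S=1/(1+e^{-\Delta})$, so that $x\le1-q\le S$ and $\E S=1/2$. Step 1 gives
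\[
\E x^2\le\tfrac12-\E S(1-S)\le\tfrac12-\frac{\kappa}{5\sqrt{\log K}} .
\]
Therefore $\omega_2:=c\,(\E x^2)^{K-1}=o(1)$. The variables $A$ and $B$ are independent, with mean $e^{-\omega}$ and second moment $e^{-2\omega+\omega_2}$. Hence $\E|A-B|=o(e^{-\omega})$. Symmetrizing Eq.~(\ref{parts}) and using Eq.~(\ref{Zbounds}),
\begin{equation}
\label{glow}
2\bar g\ge\E\frac{B\tA+A\tB}{\tA+\tB}\ge\E\min(A,B)=(1-o(1))\,e^{-\omega}.
\end{equation}

{\em Step 3: the density.} Put $\theta=K\omega e^{-\omega}$. Since $\bar x\le1/2$,
\[
1\ge\Lambda_1=(K-1)\,\omega\bar g/\bar x\ge(1-o(1))\,\theta .
\]
From $x\le1-B$ we get $0<\bar x\le\omega=\ha(2\bar x)^{K-1}$. Thus $(2\bar x)^{K-2}\ge1/(2\ha)$, and so $\omega\ge\bar x\ge1/2-o(1)$. Together with $\theta\le1+o(1)$, this forces $\omega\ge\log K-o(1)$. Consequently
\[
\omega=\log K+\log\omega-\log\theta\ge\log K+\log\log K-\log\theta-o(1).
\]
By Eqs.~(\ref{fg}) and (\ref{glow}),
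\[
\ha=\omega(1-\bar f)^{-(K-1)}\ge\omega+(K-1)\omega\bar f\ge\omega+2^{r-1}\theta-o(1).
\]
Hence $\gamma\ge2^{r-1}\theta-\log\theta-o(1)$. The function $2^{r-1}\theta-\log\theta$ decreases on $(0,1]$, which proves the claim. \eop

\noindent{\em Proof of (b).} Put $\varepsilon=1/(2K\log K)$. Take $t=1$ for the assertion about small $r$, and $t=2$ for the assertion about $\gamma>1$. In both cases $\theta:=e^{t/2-\gamma}<1$. Put $\tau=3/(1-\theta)$.

For a survey let $d=1-x'$ and $m=\int_0^\infty h\,dP$, the integral again being over soft fields. Let $\mathcal K$ be the set of reflection-symmetric laws with
\begin{equation}
\label{Kset}
\E d^2\le\tfrac13,\qquad\E q^{-2}\le5,\qquad\bar f\le t\varepsilon,\qquad\bar m\le\tau\varepsilon .
\end{equation}
This set is convex and closed, and the last condition makes it tight, hence compact. It contains the deterministic survey $(\delta_{+\infty}+\delta_{-\infty})/2$. The update is continuous on $\mathcal K$, since $1-x\ge q>0$. By the Schauder-Tychonoff theorem it suffices to show that the update preserves Eq.~(\ref{Kset}). A fixed point is then frozen because $\bar f<1$.

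{\em Concentration.} A clause has $\chi=0$ as soon as one input is $-\infty$. So for every input $l$,
\begin{equation}
\label{zb}
\eta\le z\le(1-q_l)\prod_{j\ne l}d_j,\qquad1-z\ge q_l .
\end{equation}
It follows that $c\,\E[z^2/(1-z)^2]\le5c\,3^{-(K-2)}=o(1)$. For $k=\pm1,\pm2$ we have $|(1-z)^k-1+kz|\le3z^2/(1-z)^2$. With $\zeta=c\,\E z$, this gives
\[
\E\tA^k=\E\tB^k=e^{-k\zeta+o(1)},\qquad\E A^k=\E B^k=e^{-k\omega+o(1)}.
\]
Thus $e^\zeta\tA$, $e^\zeta\tB$, $e^\omega A$ and $e^\omega B$ all tend to $1$ in mean square. Also $\omega\ge\ha-\ha K\bar f\ge\ha-t/2-o(1)$, so $A$ and $B$ tend to zero. By Eq.~(\ref{Zbounds}), $\tA/\cZ$ and $\tB/\cZ$ tend to $1/2$ in probability, and both are bounded by $1$. Equation~(\ref{parts}) now yields
\begin{equation}
\label{new}
\E d_{\rm new}^2\to\tfrac14,\qquad\E q_{\rm new}^{-2}\le\E(1+\tA/\tB)^2\to4,\qquad\bar g_{\rm new}=(\tfrac12+o(1))e^{-\omega}\le(\theta+o(1))\varepsilon .
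\end{equation}
This verifies the first two conditions.

{\em The soft moment.} For a soft output $h=U-V>0$,
\[
hZ^r=h(1+e^{-h})^re^{-rV}\le(1+U)e^{-rV}.
\]
Let $\hat u=\av{u\,1\{u<\infty\}}$. Adding a clause to $\cU$ multiplies $\cZ$ by at least $1-z$. Applying the Mecke formula to the terms of $U$ therefore gives
\begin{equation}
\label{mnew}
\bar m_{\rm new}\le\bar g_{\rm new}\Bigl(1+c\,\E\frac{\hat u}{1-z}\Bigr).
\end{equation}
If $0<u<\infty$, then no input is $-\infty$, some input $j$ is soft, and $u\le\max(h_j,0)+\log2$. Hence
\[
\hat u\le\sum_j(m_j+f_j\log2)\prod_{k\ne j}d_k .
\]
In the $j$th term choose any $l\ne j$. By Eq.~(\ref{zb}), $(1-z)^{-1}\le1+q_l^{-1}\prod_{k\ne j,l}d_k$. Since $\bar d=(1+\bar f)/2$ and $K\bar f\to0$,
\[
\E\frac{\hat u}{1-z}\le(K-1)(\tau+t\log2)\,\varepsilon\,\bigl[\bar d^{\,K-2}+\sqrt5\;3^{-(K-3)}\bigr]=(1+o(1))\,(\tau+t\log2)\,\frac{K\varepsilon}{2^{K-2}} .
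\]
Now $cK\varepsilon/2^{K-2}=2\ha K\varepsilon\to1$ and $1+t\log2<3$. For large $K$, Eqs.~(\ref{new}) and (\ref{mnew}) thus give $\bar m_{\rm new}\le\theta(3+\tau)\varepsilon<\tau\varepsilon$.

{\em The soft mass.} By Eq.~(\ref{fg}), $\bar f_{\rm new}\le2\bar g_{\rm new}<2\varepsilon$, which settles the case $t=2$. For $t=1$, use $1-p^r\le r\log(1+e^{-h})$ and reflection symmetry:
\[
\bar f_{\rm new}\le\bar g_{\rm new}+r(\bar f_{\rm new}\log2+\bar m_{\rm new})\le\Bigl(\theta+\frac{5r}{1-\theta}+o(1)\Bigr)\varepsilon .
\]
This is less than $\varepsilon$ when $r\le(1-\theta)^2/6$.

Finally, at fixed $K$ all these solutions lie in one compact set, defined by symmetry, $\E(1-x)^{-2}\le5$, and the last two conditions of Eq.~(\ref{Kset}). By joint continuity of the update, any limit point as $r\downarrow0$ is a frozen solution at $r=0$. The soft fields are tight, so the subsequence converges to its hard part in the sense of Theorem~\ref{t2}. \eop

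\noindent{\em Proof of (c).} Take $r=0$ and $t=2$, and consider laws of $(x,x')$ subject to symmetry and the first three conditions of Eq.~(\ref{Kset}). These form a compact convex set. The derivation of Eq.~(\ref{new}) used neither the fourth condition nor $\theta<1$. At $r=0$ we have $f=g$, so $\bar f_{\rm new}\le(e^{1-\gamma}+o(1))\varepsilon<2\varepsilon$. The set is therefore invariant and contains a fixed point. \eop

\section{Conclusion and discussion}
\label{sec:concl}

At $r=0$ the hard fields obey a closed equation, which makes it natural to assume that soft fields can always be added afterward. We have shown that this fails whenever the implications among unfrozen variables branch supercritically. The soft fields then have no stationary distribution, and a small positive $r$ does not repair this. Given the numerical stability threshold, this accounts for the jump observed at $\alpha=4.0$ in random $3$-SAT and extends it to $3.93<\alpha<4.15$. For large $K$, the existence of such a window and its upper end $\gamma=1/2$ are proved outright.

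The constraint $\lambda_r\le1$ also changes where frozen solutions begin. If one treats the soft fields as unbiased and looks only for the turning point of the hard-field equation, one minimizes $2^{r-1}\theta-\log\theta$ over all $\theta>0$. The result is $\gamma=1-(1-r)\log2$. Theorem~\ref{t4}(a) shows that this value is too small for every $r<1$, because the turning point has $\theta=2^{1-r}>1$.

Several questions remain. For $0<r<1$ we have bounded the large-$K$ onset from both sides but have not determined it. For $K=3$ we have not proved that $\lambda_0<1$ suffices for continuation to $r>0$, and we have not derived the quadratic dependence of $\Sigma$ on $r$ found in Ref.~\cite{Zhou}. On finite formulas, our results suggest that when $\lambda_0>1$ the typical partial assignment counted by SP is a false cover \cite{KSS}, meaning that it extends to no solution. Proving this would require transferring the argument from the tree to the random graph.

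\end{document}
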